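\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\MD}{MD}

\begin{document}

\title{Discriminant formulas by row reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short elementary proofs of the two discriminant formulas
conjectured by Ceken-Palmieri-Wang-Zhang and first proved by
Chan-Young-Zhang.
\end{abstract}

\maketitle

\section*{Introduction}

The discriminant of a number field is the determinant of its trace
form on an integral basis. The same definition makes sense for any
algebra $A$ that is free of finite rank over a central subalgebra $Z$.
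The resulting element $d(A/Z)$ has been used to find automorphism groups
\cite{CPWZ1,CPWZ2} and to prove cancellation theorems \cite{BZ}.
Chan, Young and Zhang \cite{CYZ} computed it for two families of
algebras, and so settled two conjectures from \cite{CPWZ1,CPWZ2}.
The aim of this note is to obtain both formulas by elementary operations
on the trace matrix.

Let $T$ be a commutative domain, let $a\in T$, and let $q\in T^\times$
be a primitive $n$-th root of unity, where $n\geq 2$. The quantum Weyl
algebra is
$$A_q=T\langle x,y\rangle/(yx-qxy-a).$$
Write $[i]=1+q+\cdots+q^{i-1}$ and $m=[1][2]\cdots[n-1]$. The symbol
$=_{T^\times}$ denotes equality up to a unit of $T$.

\begin{theorem}
\label{thm0.1}
The center of $A_q$ is $Z=T[x^n,y^n]$, and
$$d(A_q/Z)=_{T^\times}
(nm)^{n^2}\bigl((1-q)^nx^ny^n-a^n\bigr)^{n(n-1)}.$$
\end{theorem}

This is \cite[Theorem 2.4]{CYZ}. The case $a=1$ is
\cite[Theorem 0.1]{CYZ}, which answered \cite[Conjecture 5.3]{CPWZ2}.

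For the second formula, let $R$ be any commutative ring and let $C$ be
the Clifford algebra over $R$ with generators $x_1,\dots,x_n$ and
relations
\begin{equation}
\label{E0.1.1}\tag{E0.1.1}
x_i^2=b_i,\qquad x_ix_j+x_jx_i=a_{ij}\quad (i\neq j),
\end{equation}
where $b_i\in R$ and $a_{ij}=a_{ji}\in R$. Let $M$ be the $n\times n$
matrix $(x_ix_j+x_jx_i)$, whose entries lie in $R$.

\begin{theorem}
\label{thm0.2}
With respect to the basis of ordered square-free monomials,
$$d(C/R)=\pm\, 2^{n2^{n-1}}(\det M)^{2^{n-1}}.$$
\end{theorem}

When $R$ is a domain in which $2$ is invertible, this gives
\cite[Theorem 3.7]{CYZ}. It also contains the formula
\cite[Theorem 0.2]{CYZ} for the $(-1)$-quantum Weyl algebra, which
answered \cite[Question 4.12(2)]{CPWZ1}; see Corollary \ref{cor3.2}.
The results of \cite{CYZ} on centers of skew polynomial rings,
cancellation and automorphisms are not treated here.

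Several proofs of Theorem \ref{thm0.1} are known.
\begin{enumerate}
\item[(1)]
The proof in \cite{CYZ} inverts $y$ and changes generators to reach a
localized quantum plane. It quotes the discriminant of that algebra from
\cite{CPWZ2}, computes the $n$-th power of the new generator, and then
identifies the unit introduced by the localization.
\item[(2)]
Nguyen, Trampel and Yakimov \cite[Section 3.4]{NTY1} gave a short
derivation over fields of characteristic zero, up to a scalar. It rests
on their theorem that the discriminant is a product of Poisson primes,
and on the Poisson bracket and symplectic leaves of the center.
\item[(3)]
Levitt and Yakimov \cite[Theorem B]{LY} treated multiparameter quantized
Weyl algebras over any domain, including the constant factor. They gave
one proof by Poisson geometry and another by quantum cluster algebra
techniques.
\end{enumerate}
Related formulas appear in \cite{AM,CGWZ,NTY2}. Zhu \cite{Zh} computes
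discriminants of Frobenius algebras as norms of differents.

The proof below computes the defining determinant itself. The idea is to
pair the basis $\{x^iy^j\}$ with the reversed basis $\{y^lx^k\}$. Then
$$\tr(x^iy^j\cdot y^lx^k)=\tr(x^{i+k}y^{j+l}),$$
so no monomial has to be reordered. These traces satisfy a two-term
recurrence, and the corresponding row operations leave only blocks of
sizes one and two. The argument needs no change of generators, no
previously known discriminant, and no factorization or degree argument.
It gives the constant factor and works in every characteristic.

Two of the ingredients are familiar. The use of two different bases in a
discriminant occurs in \cite{CPWZ2} and \cite[Section 2.3]{LY}.
Determining a trace from its cyclic symmetry is a standard device; see
\cite{Kl} for twisted traces on generalized $q$-Weyl algebras. For Theorem
\ref{thm0.2} we orthogonalize the generators, which is classical and is
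also the first step in \cite[Section 3]{CYZ}. The simplification there is
that the induced change of monomial basis has determinant exactly $1$.
This removes the second half of the argument in \cite{CYZ}, where an
unknown unit is found by intersecting localizations and passing to the
associated graded ring.

Section \ref{sec1} fixes the conventions. Theorems \ref{thm0.1} and
\ref{thm0.2} are proved in Sections \ref{sec2} and \ref{sec3}. In Section
\ref{sec4} the same row reduction yields all the modified discriminant
ideals of $A_q$ when $n$ and $a$ are invertible.

\section{Preliminaries}
\label{sec1}

Let $A$ be an algebra that is free of rank $r$ over a central subalgebra
$Z$. For $u\in A$, let $\tr(u)\in Z$ be the trace of left multiplication
by $u$. This map is $Z$-linear, $\tr(1)=r$, and $\tr(uv)=\tr(vu)$.

\begin{definition}\cite[Definition 1.3(3)]{CPWZ1}
\label{def1.1}
The \emph{discriminant} with respect to a $Z$-basis $u_1,\dots,u_r$ of
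$A$ is $d(A/Z)=\det(\tr(u_iu_j))$.
\end{definition}

We use two immediate consequences of the definitions.

\begin{lemma}
\label{lem1.2}
Let $A$, $Z$ and $u_1,\dots,u_r$ be as above.
\begin{enumerate}
\item[(1)]
If $v_i=\sum_j p_{ij}u_j$ and $w_i=\sum_j p'_{ij}u_j$ with
$p_{ij},p'_{ij}\in Z$, then
$$\det(\tr(v_iw_j))=\det(p_{ij})\det(p'_{ij})\,d(A/Z).$$
In particular, any two bases $\{v_i\}$ and $\{w_i\}$ compute $d(A/Z)$ up
to a unit of $Z$.
\item[(2)]
Suppose $A$ is graded by an abelian group, $Z$ lies in degree zero, and
the $u_i$ are homogeneous. Then $\tr(u)=0$ for every homogeneous $u$ of
nonzero degree.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from bilinearity. In part (2), the matrix of left
multiplication by $u$ has zero diagonal.
\end{proof}

\section{Discriminant of the quantum Weyl algebra}
\label{sec2}

We first recall the standard structure of $A_q$. It is an Ore extension
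of $T[x]$, so the monomials $x^ry^s$ form a $T$-basis. Induction on
$r\geq 1$ gives
\begin{equation}
\label{E2.0.1}\tag{E2.0.1}
yx^r=q^rx^ry+a[r]x^{r-1}.
\end{equation}
Since $[n]=0$, the element $X:=x^n$ is central. The defining relation can
be written as $xy=q^{-1}yx-q^{-1}a$, so by symmetry $Y:=y^n$ is central
and the monomials $y^sx^r$ form a $T$-basis. Hence $Z:=T[X,Y]$ is a
polynomial ring, $Z^\times=T^\times$, and $A_q$ has the two $Z$-bases
$$\{x^iy^j\mid 0\leq i,j<n\}\quad\text{and}\quad
\{y^lx^k\mid 0\leq k,l<n\}.$$
If a monomial $x^ry^s$ of top degree occurs in a central element, then
commuting with $y$ and $x$ shows that $q^r=q^s=1$. By induction on the
degree, $Z$ is the whole center.

Putting $z=1$ in $1+z+\cdots+z^{n-1}=\prod_{i=1}^{n-1}(z-q^i)$ gives
\begin{equation}
\label{E2.0.2}\tag{E2.0.2}
n=(1-q)^{n-1}m\neq 0 \quad\text{in } T.
\end{equation}
We may therefore define, in the fraction field of $Z$,
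$$c=\frac{a}{1-q},\qquad \delta=XY-c^n,\qquad
t(r,s)=\frac{\tr(x^ry^s)}{n^2}\quad(r,s\geq 0).$$
By $Z$-linearity, $t(0,0)=1$, $t(n,0)=X$, $t(0,n)=Y$ and $t(n,n)=XY$.

\begin{lemma}
\label{lem2.1}
The function $t$ has the following properties.
\begin{enumerate}
\item[(1)]
$t(r,s)=0$ unless $r\equiv s \pmod n$.
\item[(2)]
If $r,s\geq 1$ are not both divisible by $n$, then
$t(r,s)=c\,t(r-1,s-1)$. In particular, $t(i,i)=c^i$ for $0\leq i<n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Apply Lemma \ref{lem1.2}(2) to the $\mathbb Z/n\mathbb Z$-grading with
$\deg x=1$ and $\deg y=-1$.

(2) If $n\mid r$, then $n\nmid s$ and both sides vanish by part (1).
Otherwise $q^r\neq 1$. Multiply \eqref{E2.0.1} on the right by $y^{s-1}$
and take traces. Since $\tr(yx^ry^{s-1})=\tr(x^ry^s)$ and
$a[r]=(1-q^r)c$, we get
$$(1-q^r)\,t(r,s)=(1-q^r)\,c\,t(r-1,s-1). \qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm0.1}]
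We have $\tr(x^iy^j\cdot y^lx^k)=n^2\,t(i+k,j+l)$. By Lemma
\ref{lem1.2}(1),
$$d(A_q/Z)=_{T^\times}n^{2n^2}\det H,\qquad
H_{(i,j),(k,l)}:=t(i+k,\,j+l)\quad(0\leq i,j,k,l<n).$$
Call a pair of indices \emph{inner} if both of its entries are positive,
and \emph{outer} otherwise. List the outer pairs first.

From each inner row $(i,j)$ subtract $c$ times row $(i-1,j-1)$. Do this
in order of decreasing $i$, so that only unaltered rows are subtracted.
By Lemma \ref{lem2.1}(2), the new entry in column $(k,l)$ is zero unless
$i+k=j+l=n$. In that case it equals
$$t(n,n)-c\,t(n-1,n-1)=\delta.$$
Thus $H$ has become
\begin{equation}
\label{E2.1.1}\tag{E2.1.1}
\begin{pmatrix} B & *\\ 0 & \delta P\end{pmatrix},
\end{equation}
where $P$ is a permutation matrix of size $(n-1)^2$ and $B$ is the
submatrix of $H$ on the outer rows and columns.

By Lemma \ref{lem2.1}(1), an entry of $B$ vanishes unless
$i-j\equiv l-k\pmod n$. So, after reordering its rows and columns, $B$ is
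block diagonal. One block is $t(0,0)=1$. For each $1\leq i<n$, the rows
$(i,0),(0,n-i)$ and the columns $(n-i,0),(0,i)$ give the block
\begin{equation}
\label{E2.1.2}\tag{E2.1.2}
\begin{pmatrix} t(n,0) & t(i,i)\\ t(n-i,n-i) & t(0,n)\end{pmatrix}
=\begin{pmatrix} X & c^i\\ c^{n-i} & Y\end{pmatrix},
\end{equation}
whose determinant is again $\delta$. Therefore
$$\det H=\pm\,\delta^{(n-1)^2+(n-1)}=\pm\,\delta^{n(n-1)}.$$
Finally, \eqref{E2.0.2} gives $n^{2n^2}=(nm)^{n^2}(1-q)^{n^2(n-1)}$, and
so
$$n^{2n^2}\delta^{n(n-1)}=(nm)^{n^2}\bigl((1-q)^nXY-a^n\bigr)^{n(n-1)}.
\qedhere$$
\end{proof}

\begin{remark}
\label{rem2.2}
The trace matrix commutes with specializing $X$ and $Y$ to elements of
$T$. Hence the formula passes to the corresponding quotients of $A_q$,
which is \cite[Theorem 2.6]{CYZ}.
\end{remark}

\section{Discriminant of a Clifford algebra}
\label{sec3}

Let $C$ be defined by \eqref{E0.1.1}. For $I\subseteq\{1,\dots,n\}$, let
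$x_I$ be the product of the $x_i$ with $i\in I$, taken in increasing
order. The $2^n$ elements $x_I$ form an $R$-basis of $C$. This is the
usual basis theorem for the Clifford algebra of a free quadratic module
\cite[\S 9, no.~3]{Bo}.

\begin{lemma}
\label{lem3.1}
Suppose $e_i\in x_i+\sum_{j<i}Rx_j$ for each $i$, and define $e_I$ in the
same way as $x_I$. Then the matrix expressing the $e_I$ in terms of the
$x_I$ has determinant $1$.
\end{lemma}

\begin{proof}
Order the subsets $I$ by the value of $\sum_{i\in I}2^i$. We show by
induction on $|I|$ that $e_I-x_I$ is a combination of the $x_J$ with
$J<I$. This is clear for $I=\emptyset$. Otherwise let $i=\max I$ and
$I'=I\setminus\{i\}$, so that
$$e_I-x_I=(e_{I'}-x_{I'})x_i+e_{I'}(e_i-x_i).$$
By induction, the first term is a combination of the $x_{J\cup\{i\}}$
with $J<I'$. The second lies in the subalgebra generated by
$x_1,\dots,x_{i-1}$, which is spanned by the $x_J$ with
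$J\subseteq\{1,\dots,i-1\}$. All of these subsets precede $I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm0.2}]
The structure constants of $C$ in the basis $\{x_I\}$ are universal
integer polynomials in the $b_i$ and $a_{ij}$. The assertion is thus a
polynomial identity, and we may take $R$ to be the field of rational
functions over $\mathbb Q$ in these variables.

The leading principal minors of $M$ are then nonzero. The Gram--Schmidt
process gives a lower unitriangular matrix $N$ such that $NMN^{\mathsf T}$
is diagonal. Put $e_i=\sum_jN_{ij}x_j$. Since
$e_ie_j+e_je_i=(NMN^{\mathsf T})_{ij}$, distinct $e_i$ anticommute, each
$e_i^2$ lies in $R$, and $\prod_i(2e_i^2)=\det M$.

By Lemmas \ref{lem3.1} and \ref{lem1.2}(1), the $e_I$ form a basis with
exactly the same discriminant as the $x_I$. Giving $e_I$ the
characteristic vector of $I$ as its degree makes $C$ a
$(\mathbb Z/2\mathbb Z)^n$-graded algebra. By Lemma \ref{lem1.2}(2), the
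matrix $(\tr(e_Ie_J))$ is diagonal. Its diagonal entries are
$\tr(e_I^2)=\pm2^n\prod_{i\in I}e_i^2$. Each $i$ belongs to $2^{n-1}$
subsets, so
$$d(C/R)=\pm\,2^{n2^n}\Bigl(\prod_{i=1}^n e_i^2\Bigr)^{2^{n-1}}
=\pm\,2^{n2^{n-1}}(\det M)^{2^{n-1}}. \qedhere$$
\end{proof}

We can now recover \cite[Theorem 3.6]{CYZ}. Its case $a_{ij}=1$ is
\cite[Theorem 0.2]{CYZ}.

\begin{corollary}
\label{cor3.2}
Let $T$ be a commutative domain in which $2$ is invertible. Let $V$ be
the $T$-algebra with generators $x_1,\dots,x_n$ and relations
$x_ix_j+x_jx_i=a_{ij}\in T$ for $i<j$. Put $Z=T[x_1^2,\dots,x_n^2]$ and
$M=(x_ix_j+x_jx_i)_{n\times n}$. Then
$$d(V/Z)=_{T^\times}(\det M)^{2^{n-1}}.$$
\end{corollary}

\begin{proof}
The relations imply that each $x_i^2$ is central. Hence $V$ is the
algebra \eqref{E0.1.1} over the polynomial ring $R=T[b_1,\dots,b_n]$, and
$Z=R$. Apply Theorem \ref{thm0.2}.
\end{proof}

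\section{Application to discriminant ideals}
\label{sec4}

We return to the notation of Section \ref{sec2}. The \emph{modified
discriminant ideal} $\MD_\ell(A_q/Z)$ of \cite{CPWZ2} is the ideal of $Z$
generated by all determinants $\det(\tr(u_iv_j))_{\ell\times\ell}$ with
$u_i,v_j\in A_q$. Brown and Yakimov \cite{BY} described the zero sets of
such ideals in terms of irreducible representations. For $A_q$, the row
reduction gives the ideals themselves.

\begin{corollary}
\label{cor4.1}
Suppose $n$ and $a$ are units of $T$; for example, $T$ is a field and
$a=1$. Then $\MD_\ell(A_q/Z)=Z$ for $1\leq\ell\leq n$, and
$$\MD_\ell(A_q/Z)=\bigl((1-q)^nx^ny^n-a^n\bigr)^{\ell-n}Z
\qquad\text{for } n\leq\ell\leq n^2.$$
\end{corollary}

\begin{proof}
By \eqref{E2.0.2}, $1-q$ is a unit of $T$, and hence so is $c$. By the
Cauchy--Binet formula, $\MD_\ell(A_q/Z)$ is generated by the
$\ell\times\ell$ minors of $H$, and invertible row and column operations
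over $Z$ do not change this ideal.

In \eqref{E2.1.1}, subtract $c$ times column $(k-1,l-1)$ from each inner
column $(k,l)$, in order of decreasing $k$. For an outer row $(i,j)$, one
of $i+k$ and $j+l$ lies strictly between $0$ and $n$. So Lemma
\ref{lem2.1}(2) shows that the block $*$ becomes zero. The block
$\delta P$ becomes $\delta$ times an invertible matrix. Each block
\eqref{E2.1.2} has a unit entry, so it is equivalent to
$\operatorname{diag}(1,\delta)$. Thus $H$ is equivalent to a diagonal
matrix with $n$ entries equal to $1$ and $n(n-1)$ entries equal to
$\delta$. Taking minors gives the result.
\end{proof}

\end{document}
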